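\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ind}{\operatorname{ind}}

\title{Bridge distance from finitely many levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D. Bachman and S. Schleimer proved that an essential surface $S$ in the exterior of a knot forces every bridge position of the knot to have {\it distance} at most $2g(S)+|\partial S|$. We give a short proof. It records only the curves in which $S$ meets finitely many parallel copies of the bridge surface, deletes the inessential ones, and reads off the bound along one path in $S$. Closed surfaces and all boundary slopes are treated together.
\end{abstract}
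\maketitle

\noindent
Keywords: Bridge Position, Arc Complex, Essential Surface

\section{Introduction.}

J. Hempel \cite{hempel} measured the complexity of a Heegaard splitting by the distance, in the curve complex, between the disks on its two sides. Building on work of T. Kobayashi \cite{kobayashi}, K. Hartshorn \cite{hartshorn} showed that an incompressible surface of genus $g$ forces this distance to be at most $2g$. Bachman and Schleimer carried both the definition and the bound over to knots in bridge position. The purpose of this paper is to give a simpler proof of their theorem:

\medskip
\noindent {\bf Theorem \ref{t:main}} \cite{bs}. {\it Suppose $F$ is a Heegaard surface of a closed, orientable 3-manifold $M$, and $K$ is a knot in bridge position with respect to $F$. Then every orientable, essential surface $S$ properly embedded in the exterior of $K$ satisfies $d(K,F)\le 2g(S)+|\partial S|$.}
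\medskip

The original proof sweeps $F$ across $M$ and counts saddles of $S$. Most of its length is caused by inessential level curves. Curves and critical points are sorted into several types, and a case analysis of a surgered surface shows that the inessential critical points cause no motion in the arc complex.

Later arguments each treat one kind of surface. For Heegaard splittings, T. Li \cite{li} clears the inessential curves from every level by cancelling centers against saddles, at the cost of introducing circle tangencies. M. Scharlemann \cite{scharlemann} instead finds one good level and bounds its distance to each side by an induction on boundary compressions. M. Tomova \cite{tomova} adapts that induction to meridional surfaces, with $M$ irreducible. For non-meridional surfaces, Blair, Campisi, Johnson, Taylor and Tomova \cite{bcjtt1,bcjtt2} obtain sharper estimates by tracking arcs through saddles.

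Our proof has three steps.
\begin{enumerate}
    \item Choose finitely many levels so that the curves of $S$ on consecutive levels can be made disjoint. Then forget the height function.
    \item This property survives the deletion of curves. So surger away all inessential curves on the chosen levels, without regard to the shape of $S$ between them.
    \item Label each remaining curve by its distance from the lower compressions, and walk up through $S$. For each $k=1,\dots,d(K,F)-2$ the walk crosses a piece of $S$ with labels $k$ and $k+1$. Each such piece contributes at least one to $-\chi(S)$.
\end{enumerate}
Thus saddles are never classified, cancelled or counted, and the count needs no induction. The case of a sphere is Haken's Lemma \cite{haken}. To keep the paper self-contained we prove this too, by W. Jaco's method \cite[Chapter II]{jaco}.

Several ingredients are borrowed. The sweepout, and the interval between a lower and an upper compression, are from \cite{bs}. The disjointness of consecutive levels goes back to D. Gabai \cite{gabai}. The corrected Euler characteristic that we use appears in \cite{bs} and \cite{bcjtt1}. At a single level, \cite{scharlemann} and \cite{tomova} remove inessential curves and use a path in $S$ to get across parallel annuli. Lemmas \ref{l:surgery} and \ref{l:meets} are routine, and variants of them appear in \cite{bs,scharlemann,tomova}. Our contribution is the observation in step (2) and the count in step (3), which together replace the analysis of critical points.

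In the last section we note that the same proof allows $S$ to have meridional compressions, and also gives Tomova's version of the bound in the curve complex.

\section{Basic Definitions.}

Throughout, $K$ is a knot in a closed, orientable 3-manifold $M$, and $M_K$ is the complement of an open regular neighborhood of $K$. Surfaces are compact, orientable and embedded. A {\it curve} in a surface is a simple loop or a properly embedded arc. We use the terminology of \cite{bs}.

\begin{dfn}
There are three kinds of {\it cut surface} $E\subset M_K$: a disk missing $\partial M_K$; a {\it bigon}, which is a disk meeting $\partial M_K$ in one arc of its boundary; and an annulus meeting $\partial M_K$ in one of its boundary components, a meridian. We say that the closure $\gamma$ of $\partial E-\partial M_K$ {\it bounds} $E$.
\end{dfn}

Let $Q$ be a properly embedded surface. A curve in $Q$ is {\it essential} unless it bounds a cut surface contained in $Q$. Suppose $\gamma$ bounds a cut surface $E$ with $E\cap Q=\gamma$. To {\it surger} $Q$ along $E$ is to exchange a neighborhood of $\gamma$ for two copies of $E$. We call $E$ a {\it compression} when $\gamma$ is essential in $Q$.

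\begin{dfn}
Let $S\subset M_K$ be connected and properly embedded. If $S$ is a sphere, it is {\it essential} when it bounds no ball. If $S$ is not a sphere, it is
\begin{enumerate}
    \item {\it essential} when it has no compression and no component of $\partial S$ is null-homotopic in $\partial M_K$;
    \item {\it weakly essential} when it is $\pi_1$-injective and not boundary parallel.
\end{enumerate}
\end{dfn}

As in \cite{bs}, then, the bound to be proved is $2g(S)+|\partial S|=2-\chi(S)$.

We use the Loop Theorem, and the fact that properly homotopic essential curves in a surface are isotopic \cite[\S 1.2]{fm}. We also use two textbook facts, in which $M_K$ is assumed irreducible.

\begin{itemize}
    \item[(W1)] A weakly essential surface has no bigon compression, and none of its boundary components is null-homotopic in the torus $\partial M_K$. See \cite[\S 1]{wald67} or \cite[\S 1.2]{hatcher}.
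    \item[(W2)] No weakly essential surface lies in a collar of $\partial M_K$. See \cite[Proposition 3.1 and Corollary 3.2]{wald68}.
\end{itemize}

A {\it Heegaard surface} $F$ splits $M$ into two handlebodies. The knot $K$ is in {\it bridge position} if it meets each of them in arcs that are simultaneously parallel into $F$. The surface $F_K=F\cap M_K$ then splits $M_K$ into two parts, $H$ and $H'$.

Each handlebody can be cut along disks into balls containing one unknotted arc apiece. So a system $\Delta$ of disks, with boundary in $F_K$, cuts $H$ into collars $A\times I$ of the annuli $A$ of $H\cap\partial M_K$. Adding one bigon for each $A$ gives a system that cuts $H$ into balls. Dually, $H$ is a regular neighborhood in $M_K$ of a graph $G$, made of the core meridian of each $A$ and one edge for each disk of $\Delta$. In particular $H$ is a handlebody, and its meridians are non-trivial in $\pi_1(H)$. The same holds for $H'$, with a graph $G'$.

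\section{The Arc Complex}

The {\it arc complex} $\Gamma(F_K)$ is the graph whose vertices are the proper isotopy classes of essential loops and arcs in $F_K$. Two classes are adjacent when they can be realized disjointly. Let $V$ be the set of classes that bound compressions for $F_K$ in $H$, and define $V'$ likewise using $H'$. The {\it distance} $d(K,F)$ is the distance from $V$ to $V'$ in this graph.

The {\it label} $\ell(\gamma)$ of an essential curve $\gamma\subset F_K$ is its distance from $V$. Disjoint curves have labels differing by at most one, and curves of $V'$ have labels at least $d(K,F)$.

\section{Lemmas}

The first lemma is the case of the theorem in which $S$ is a sphere.

\begin{lem}[Haken]
\label{l:haken}
If $M_K$ is reducible then some essential loop of $F_K$ bounds disks in both $H$ and $H'$. Hence $d(K,F)=0$.
\end{lem}

\begin{proof}
Surgering an essential sphere along a disk gives two spheres. At least one is essential, and we always keep just one such. No essential sphere misses $F_K$, since handlebodies are irreducible. Since $H$ is a neighborhood of a graph, some essential sphere meets it only in disks. Let $m\ge 1$ be least such that the intersection of some essential sphere with one of the two sides, say $H$, consists of $m$ disks.

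If $m=1$ then this sphere meets $F_K$ in one loop, which bounds disks on both sides. The loop is not parallel to a meridian, as it is trivial in $\pi_1(H)$. It bounds no disk in $F_K$, as surgery would then give an essential sphere missing $F_K$. So it is the required loop.

Suppose $m\ge 2$. For an essential sphere $S$ put
\[ w(S)=\sum_Q \max\{1,\,|\partial Q|-1\}, \]
where $Q$ runs over the components of $P=S\cap H'$. The sphere above has $w=m-1$, and surgery along a disk in the interior of $H'$ does not increase $w$. Choose an essential sphere $S$ with $w(S)\le m-1$, and a system $\Lambda$ of disks and bigons cutting $H'$ into balls, so as to minimize $(|S\cap\Lambda|,|S\cap F_K|)$ lexicographically.

There is no loop in $P\cap \Lambda$, or we could surger $S$ along an innermost disk of $\Lambda$.

No arc of $P\cap\Lambda$ cuts a disk off $P$. Otherwise, use an outermost such disk to split a member $D$ of $\Lambda$ into two, $D_1$ and $D_2$. This lowers $|S\cap\Lambda|$. The new system still cuts $H'$ into balls: this is true of $\Lambda\cup D_1\cup D_2$, and deleting $D$ only glues the ball between $D$, $D_1$ and $D_2$ to another ball along a disk.

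If any arcs remain, an outermost one cuts from $\Lambda$ a disk missing $\partial M_K$. Pushing $S$ across this disk lowers $|S\cap\Lambda|$ and cuts $P$ along the arc. A planar component with $k$ boundary circles becomes either one with $k-1$, or two with $k_1,k_2\ge2$ and $k_1+k_2=k+1$. In neither case does $w$ increase, contradicting minimality.

So $P$ lies in the balls of $H'-\Lambda$. If some component were not a disk then $P$ would compress inside a ball, and surgery would lower $|S\cap F_K|$. Hence $P$ consists of $w(S)<m$ disks, contrary to the choice of $m$.
\end{proof}

\begin{lem}
\label{l:surgery}
Suppose $M_K$ is irreducible and $S$ is weakly essential. Let $S'$ be obtained by surgering $S$ along a cut surface $E$ which is a disk or an annulus. Then some component of $S'$ is weakly essential and has Euler characteristic at least $\chi(S)$.
\end{lem}

\begin{proof}
Let $\gamma=E\cap S$. If $E$ is a disk then $\gamma$ bounds a disk in $S$, and by irreducibility a component of $S'$ is isotopic to $S$. If $E$ is an annulus and $\gamma$ bounds a disk in $S$, then a component of $S'$ is a meridional disk, and this component will do.

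In the remaining case $E$ is an annulus and $\gamma$ is non-trivial in $\pi_1(S)$. Now $S'$ is $S$ cut along $\gamma$, with collars added. So its one or two components are $\pi_1$-injective, and their Euler characteristics are non-positive with sum $\chi(S)$. Suppose they are all boundary parallel. If there are two, then either one lies in the region of parallelism of the other, or the two regions are disjoint. In every case $S'$ lies in a collar of $\partial M_K$. We recover $S$, up to isotopy, by adding to $S'$ the annulus of $\partial M_K$ between the copies of $E$ and pushing it slightly inward. So $S$ can be isotoped into the collar, contradicting (W2).
\end{proof}

\begin{lem}
\label{l:meets}
If $M_K$ is irreducible then every weakly essential surface meets $F_K$.
\end{lem}

\begin{proof}
Suppose one lies in $H$, say. It meets $\Delta$ only in loops. Applying Lemma \ref{l:surgery} to innermost disks of $\Delta$ gives a weakly essential surface in $H-\Delta$. This lies in some $A\times I$, contradicting (W2).
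\end{proof}

\section{Proof of Main Theorem}

\begin{thm}[Bachman--Schleimer]
\label{t:main}
Suppose $F$ is a Heegaard surface of a closed, orientable 3-manifold $M$, and $K$ is a knot in bridge position with respect to $F$. Then every orientable, essential surface $S$ properly embedded in the exterior of $K$ satisfies $d(K,F)\le 2g(S)+|\partial S|$.
\end{thm}

Write $d=d(K,F)$. By Lemma \ref{l:haken} we may assume that $M_K$ is irreducible. Then $S$ is not a sphere and $2-\chi(S)\ge 1$, so we may also assume $d\ge2$.

We may take $S$ to be weakly essential. Indeed, if $M_K$ contains a meridional disk then we use that disk in place of $S$, which does not lower $\chi(S)$. Suppose there is none. A loop of $S$ bounding a disk with interior disjoint from $S$ is inessential in $S$. It cannot be parallel to a meridional component of $\partial S$, so it bounds a disk in $S$. By the Loop Theorem $S$ is $\pi_1$-injective. It is not boundary parallel, because a boundary parallel disk has null-homotopic boundary, a boundary parallel annulus has a bigon compression, and a boundary parallel torus has an annular one.

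From now on we assume only that $S$ is weakly essential, and we prove $d\le 2-\chi(S)$. Thicken $F_K$, so that
\[ M_K=H\cup (F_K\times[0,n])\cup H', \]
and put $F_t=F_K\times\{t\}$. The circles of the $\partial F_t$ extend to a foliation of $\partial M_K$ by meridians. For $i=0,\dots,n$ let $C_i$ be the set of components of $S\cap F_i$. By projection we also regard these as curves in $F_K$.

\begin{dfn}
The surface $S$ is {\it sliced} if it is transverse to $F_0,\dots,F_n$ and
\begin{itemize}
    \item[(S1)] $\partial S$ either misses these levels or is transverse to the foliation by meridians;
    \item[(S2)] each curve of $C_0$ bounds a disk or bigon in $H$, and each curve of $C_n$ bounds one in $H'$;
    \item[(S3)] for each $i<n$, the systems $C_i$ and $C_{i+1}$ can be isotoped in $F_K$ to be disjoint.
\end{itemize}
\end{dfn}

The disks and bigons in (S2) are not required to lie in $S$. So (S2) and (S3) concern the curves alone, and remain true when curves are deleted.

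\begin{clm}
\label{c:sliced}
For a suitable thickening, $S$ can be isotoped to be sliced.
\end{clm}

\begin{proof}
Foliate $\partial M_K$ by meridians, including those of $G$ and $G'$. By (W1) we may isotope $\partial S$ to be either a union of other leaves or transverse to the foliation. Make $S$ transverse to $G\cup G'$. Shrink $H$ and $H'$ to neighborhoods of $G$ and $G'$ so thin that $S$ meets them in one disk or bigon for each point of $S\cap(G\cup G')$. The region between them is a product, whose levels we take to meet $\partial M_K$ in leaves.

Isotope $S$ so that its height function in this product is Morse, with no critical point on the boundary, and so that the critical points and the level components of $\partial S$ all have different heights. Let $F_0,\dots,F_n$ be the two ends of the product together with regular levels separating these heights. Then (S1) and (S2) hold.

Passing a maximum, a minimum or a level component of $\partial S$ creates or deletes one loop and moves the other curves by isotopy, so (S3) holds there. Consider a saddle $p$ at height $t$. Since $S$ is two-sided it has disjoint push-offs $S^+$ and $S^-$, which near $p$ are its vertical translates by $\epsilon$ and $-\epsilon$. The system $S^\pm\cap F_t$ agrees near $p$ with the projection of $S\cap F_{t\mp\epsilon}$. Away from $p$ both are small perturbations of the transverse intersection $S\cap F_t$, so they are isotopic. As $S^+\cap F_t$ and $S^-\cap F_t$ are disjoint, (S3) follows.
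\end{proof}

Critical points play no further role.

\begin{clm}
\label{c:essential}
There is a sliced, weakly essential surface, of Euler characteristic at least $\chi(S)$, for which every curve of every $C_i$ is essential in $F_K$.
\end{clm}

\begin{proof}
Keep the levels fixed. Among the sliced, weakly essential surfaces of Euler characteristic at least $\chi(S)$ choose one minimizing $\sum|C_i|$, and rename it $S$. Suppose some curve of $C_i$ is inessential in $F_i$. An innermost one, $\gamma$, bounds a cut surface $E\subset F_i$ with $E\cap S=\gamma$.

Suppose $E$ is a bigon, and orient $S$ and $F_i$. The ends of $\gamma$ lie on one component of $\partial F_i$ and, as for any arc of intersection of oriented surfaces, have opposite signs as points of $\partial S\cap\partial F_i$. By (S1) each component of $\partial S$ crosses that meridian always in the same direction. So $\gamma$ joins different components of $\partial S$. Then $E$ is a compression for $S$, contradicting (W1).

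Hence $E$ is a disk or an annulus. Surger along it. The two copies of $E$ lie just above and just below $F_i$, so this deletes $\gamma$ from $C_i$ and changes no other curve. Passing to the component given by Lemma \ref{l:surgery} can only delete more curves. Thus (S2) and (S3) persist. So does (S1): new boundary arises only when $E$ is an annulus, and then $\partial S$ misses a leaf, so the first alternative holds both before and after the surgery. This contradicts minimality.
\end{proof}

Replace $S$ by this surface. Each $C_i$ is non-empty by Lemma \ref{l:meets}, and by (S2) we have $C_0\subset V$ and $C_n\subset V'$. Let $b$ be the first index for which $C_b$ contains a curve of $V'$. Let $a$ be the last index, not exceeding $b$, for which $C_a$ contains a curve of $V$. Since $d\ge2$, (S3) gives $b-a\ge2$. It also gives
\begin{equation}
\label{e:ends}
\ell\le 1 \mbox{ on } C_{a+1}, \qquad \ell\ge d-1 \mbox{ on } C_{b-1}.
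\end{equation}

Cut $S$ along the levels $F_{a+1},\dots,F_{b-1}$, and call the resulting components {\it pieces}. The {\it frontier} of a piece is its intersection with these levels. It is non-empty because $S$ is connected. Define
\[ \ind(P)=\chi(P)-\tfrac12\,(\mbox{number of arcs in the frontier of }P). \]
Cutting along an arc raises $\chi$ by one and creates two frontier arcs. So the indices of the pieces sum to $\chi(S)$.

\begin{clm}
\label{c:nonpositive}
No piece has positive index.
\end{clm}

\begin{proof}
Such a piece would be a disk or bigon, bounded by a curve $\gamma\in C_i$ with $a<i<b$, and otherwise disjoint from $F_i$. As $\gamma$ is essential in $F_i$, the piece would be a compression for $F_i$. Then $\gamma\in V\cup V'$, contrary to the choice of $a$ and $b$.
\end{proof}

\begin{clm}
\label{c:negative}
At least $d-2$ pieces have index at most $-1$.
\end{clm}

\begin{proof}
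We may assume $d\ge3$, so that $a+1<b-1$ by (\ref{e:ends}). Since $S$ is connected it contains a path from $F_{a+1}$ to $F_{b-1}$. Passing to a subpath, we may assume it stays between these levels. Each piece it crosses lies between two consecutive levels, so by (S3) the labels on the frontier of that piece differ by at most one. By (\ref{e:ends}), for each $k=1,\dots,d-2$ the path must cross a piece $P_k$ whose set of labels is exactly $\{k,k+1\}$. These pieces are distinct.

By (S1), each arc component of $P_k\cap\partial M_K$ runs from the level below $P_k$ to the level above. So $P_k$ has equally many frontier arcs on the two levels, and $\ind(P_k)$ is an integer. If it were zero then $P_k$ would be an annulus between two frontier loops, or a rectangle between two frontier arcs. Projecting $P_k$ to $F_K$ would give a proper homotopy between these two curves, and they would have the same label. Hence, by Claim \ref{c:nonpositive}, $\ind(P_k)\le-1$.
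\end{proof}

Summing over all pieces, Claims \ref{c:nonpositive} and \ref{c:negative} give $\chi(S)\le -(d-2)$. None of our replacements lowered $\chi(S)$, so the original surface satisfies
\[ d(K,F)\le 2-\chi(S)=2g(S)+|\partial S|. \]
This proves Theorem \ref{t:main}. \qed

\section{Applications}

The corollaries drawn in \cite{bs} from Theorem \ref{t:main} need no change. We record two further statements that come directly from the proof.

\begin{cor}
If $M_K$ contains a weakly essential surface $S$ then $d(K,F)\le 2-\chi(S)$.
\end{cor}

\begin{proof}
If $M_K$ is reducible use Lemma \ref{l:haken}. Otherwise this is what was shown in the previous section.
\end{proof}

Define $d_{\mathcal C}(K,F)$ in the same way as $d(K,F)$, but allowing only loops as vertices and only disks as compressions. The next bound is due to Tomova \cite[Theorem 5.7]{tomova} when $M$ is irreducible, $F_K$ is not a sphere with fewer than six holes, and $S$ is not an annulus. For an annulus that theorem gives $3$ in place of $2$.

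\begin{cor}
If $M_K$ contains a weakly essential surface $S$ which is closed or has meridional boundary then $d_{\mathcal C}(K,F)\le 2-\chi(S)$.
\end{cor}

\begin{proof}
Lemma \ref{l:haken} again covers the reducible case. Otherwise repeat the proof of Theorem \ref{t:main}, with $V$, $V'$ and $\ell$ defined using loops and disks. In Claim \ref{c:essential} minimize among closed or meridional surfaces, a class that the surgeries preserve. Then every $C_i$ consists of loops. Compressions for $F_K$ are produced only by (S2) and in Claim \ref{c:nonpositive}, and in both places they are now disks.
\end{proof}

\end{document}
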